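# Boundary overlaps in the open XXZ spin chain: gapless configurations and the massless regime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the overlap between the ground states of two open XXZ chains that differ by one longitudinal boundary field, in any sector of fixed magnetisation. For $\Delta>1$ we find its thermodynamic limit for all values of the fields. This includes the gapless configurations and the transition points, where universal factors such as $1/2$ and $64/(9\pi^2)$ appear. For $0\le\Delta<1$ and fields of modulus less than $1+\Delta$, we prove that the overlap decays as a power of the length and we determine the exponent. No hypothesis on the Bethe roots is made.

## 1 Introduction

When one boundary field of a spin chain is changed abruptly, the probability of finding the chain in its new ground state is the squared overlap $S$ of the two ground states. For the XXZ chain with longitudinal fields, Abetian, Kitanine and Terras [1] observed that both states are built from the same creation operators. They evaluated the resulting determinants for a large length $L$ and obtained a ratio of double $q$-Pochhammer symbols. As they report, Weston found the same expression with vertex operators (see also [2]). Finite-size determinant formulas for certain non-longitudinal fields have since been given in [3].

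The result of [1] has three restrictions. It requires $\Delta>1$. It excludes the fields for which the spectrum is gapless, as well as the transition points. Finally, it takes as input the pattern of ground state Bethe roots described in [4, 5].

Here we remove the last two restrictions and go beyond the first. For $\Delta>1$ we find the limit of $S$ for all real fields and every fixed magnetisation (Theorem 1). For $\Delta=\cos\gamma\in[0,1)$ and fields $h=\sin\gamma\tan\delta$ with $|h|<1+\Delta$, we prove (Theorem 2)

$$S=L^{-\theta+o(1)},\qquad \theta=\frac{(\delta_1-\delta_2)^2}{2\pi(\pi-\gamma)} .$$

This is an instance of Anderson's orthogonality catastrophe [6]. The value of $\theta$ is the one expected from boundary conformal field theory [7, 8]. Rigorous results exist for free fermions (see [9] and references therein), but we know of no earlier proof for this chain at $\Delta\ne0$. Power laws for form factors of the periodic chain were derived in [10] for a bounded Fermi zone, whereas ours is unbounded.

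We write the overlap as a ratio of Gaudin-type determinants weighted by the ratio of the two transfer matrix eigenvalues. This is an open chain analogue of a representation in [11]. The ground states are identified by the continuity method of Yang and Yang [12], with estimates close in spirit to those of [13, 14]. The remaining ingredient is the total positivity of the overlap as a function of the two fields.

Section 2 recalls the Bethe Ansatz and establishes the structure of the ground states. Section 3 gives the determinant representation. Its thermodynamic limit is taken in section 4 for the massive regime and in section 5 for the massless regime. The two theorems are stated in section 6.

## 2 The open XXZ chain and its ground states

The Hamiltonian is

$$H=\sum_{j=1}^{L-1}\big[\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta(\sigma_j^z\sigma_{j+1}^z-1)\big]+h^-\sigma_1^z+h^+\sigma_L^z .$$

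We fix $m\in\frac12\mathbb Z$, work in the sector with $N=L/2-m$ down spins, and let $L\to\infty$ with the parity of $2m$. States in different sectors are orthogonal. For $\Delta>1$, the sector containing the absolute minimum of the energy is discussed in [5].

Conjugation by $\prod_j\sigma^z_{2j}$ makes the off-diagonal entries of $H$ non-positive. By the Perron–Frobenius theorem, the lowest eigenvalue in the sector is simple. Its positive unit eigenvector $|h^-\rangle$, which we call the ground state, is real-analytic in $(\Delta,h^+,h^-)$. We study

$$S=\langle h_1^-|h_2^-\rangle^2$$

at fixed $\Delta$, $h^+$ and $m$. Spin reversal maps $(m,h^\pm)$ to $(-m,-h^\pm)$, so we take $m\ge0$. The letters $c,C$ denote positive constants independent of $L$.

### 2.1 Algebraic Bethe Ansatz

Put

$$\Delta=\frac{q+q^{-1}}2,\qquad v^\pm=q\,\frac{2h^\pm+q^{-1}-q}{2h^\pm-q^{-1}+q},\qquad x=z+z^{-1}.\tag{1}$$

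In the notation of [1], $z=e^{2i\lambda}$ and $v^-=qp$. Functions of $x$ are also viewed as functions of $z$. Define

$$\mathbf a(z)=z^{-L-1}(z-q)^{2L}(1-v^+z)(1-v^-z),\qquad A(z)=\mathbf a(z)\,\frac{z^2-q^2}{z^2-1}.$$

A constant factor in $\mathbf a$ only rescales the transfer matrix, so we may clear the denominators in (1) and allow $v^\pm=\infty$.

To $Q=\prod_{j=1}^N(x-x_j)$ is attached a Bethe vector $|Q\rangle$ which does not depend on $h^-$ [15]. The Bethe equations are $\mathfrak a(z_j)=1$, where

$$\mathfrak a=-\frac{A(z)Q(q^2z)}{A(1/z)Q(q^2/z)}=\mathfrak a_0\beta^+\beta^-,\qquad \beta^\pm=\frac{1-v^\pm z}{z-v^\pm},$$

$$\mathfrak a_0=\Big(\frac{z-q}{1-qz}\Big)^{2L}\frac{z^2-q^2}{1-q^2z^2}\,\frac{Q(q^2z)}{Q(q^2/z)} .$$

We call a solution *regular* if the $x_j$ are distinct and lie in $(-2,2)$ for $\Delta>1$, or in $(2,\infty)$ for $\Delta<1$. The corresponding energy is

$$E=h^++h^--\sum_j\frac{8(\Delta^2-1)}{2\Delta-x_j},$$

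and the transfer matrix eigenvalue $\tau$, a polynomial in $x$, satisfies

$$\tau(z)Q(z)=A(z)Q(q^2z)+A(1/z)Q(q^2/z)=A(1/z)Q(q^2/z)\,(1-\mathfrak a(z)).\tag{2}$$

The transfer matrix commutes with $H$, so the ground state is always one of its eigenvectors.

### 2.2 Scalar products

Let $Q$ be a regular solution and $Q^{(j)}=Q/(x-x_j)$. Let $\tilde Q$ be monic of degree $N$, with roots $y_k=x(w_k)$. The scalar product formula of [16] (see also [1, section 2.2]) reads

$$\langle Q|\tilde Q\rangle=\frac{c_1(Q)\,c_2(\tilde Q)\,\det[H_j(w_k)]}{\prod_{j<k}(x_j-x_k)(y_j-y_k)},\qquad H_j=\frac{\mathbf a(z)Q^{(j)}(q^2z)-\mathbf a(1/z)Q^{(j)}(q^2/z)}{x-x_j}.\tag{3}$$

Here $c_1$ does not depend on $\tilde Q$, and $c_2$ depends neither on $Q$ nor on $h^-$. The norm $\langle Q|Q\rangle$ is a nonzero multiple of the Jacobian of the logarithmic Bethe equations [16].

Introduce the following operator on polynomials in $x$:

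$$\mathcal DP=A(z)P(q^2z)+A(1/z)P(q^2/z)-\tau(z)P(z).$$

For any solution of (2), substitution gives

$$\mathcal DQ^{(j)}=\frac{(1-q^2)(x^2-4\Delta^2)}{z-z^{-1}}\,H_j .\tag{4}$$

### 2.3 The ground state in the massive regime

Let $0<q<1$ and $h_c=\Delta-1$. As $h$ increases along $\mathbb R$, the parameter $v$ starts from $q$, takes the values $-q,\,-1,\,\infty,\,1/q,\,1$ at $h=0,\,h_c,\,\sqrt{\Delta^2-1},\,\Delta,\,\Delta+1$, and returns to $q$.

Define

$$\mathfrak e(z)=z\left[\frac{(q/z;q^4)_\infty(q^3z;q^4)_\infty}{(qz;q^4)_\infty(q^3/z;q^4)_\infty}\right]^2 .$$

This function is analytic in $q^2\le|z|\le1$ and unimodular on both boundary circles. Hence $|\mathfrak e|<1$ in between, and $z\mathfrak e'/\mathfrak e>0$ on $|z|=1$ by Hopf's lemma. We write $z=-e^{-i\kappa}$, and near $z=-1$ we use the variable

$$t=\frac{L\kappa}{2\pi}\,\frac{z\mathfrak e'}{\mathfrak e}\Big|_{z=-1}.$$

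Let $\nu$ be the number of fields among $h^\pm$ equal to $h_c$, let $\nu'$ be the number smaller than $h_c$, and set

$$n=\max(0,\,2m+1-\nu').\tag{5}$$

**Proposition 1.** *Let $\Delta>1$, with $h^+\ge0$ if $m=0$. Fix $r\in(q,1)$ different from $|v^\pm|$. For large $L$, the ground state eigenvalue $\tau$ satisfies (2) with a monic $Q$ of degree $N$, and the following hold.*

1. *$\mathfrak a_0=\mathfrak e^Le^{O(1)}$ for $r\le|z|\le1/r$.*
2. *In $|z|<1$, $Q$ has one root tending to each $v^\pm\in(q,1)$. If $m=0$ and $\nu'=2$, it also has a root tending to $\min v^\pm$ strictly from the left. It has no other roots there.*
3. *In $r\le|z|<1$, $\tau Q$ has one zero tending to each $v^\pm$ in this region, and no others.*
4. *The zeros of $\tau Q$ on $|z|=1$ are simple in $x$. Counted from $z=-1$, the $l$-th is at $t=l-\nu/2+O(1/L)$ for fixed $l$. The first $n$, called holes, are zeros of $\tau$. The others are roots of $Q$.*

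*Proof.* **Large $\Delta$.** Fix $L$ and take $h^\pm=\Delta$. Then $\mathfrak a$ is analytic in $q$ at $q=0$, where it equals $z^{2(L-N+2)}$. The implicit function theorem gives a regular solution with nonzero Jacobian and

$$x_l=2\cos\frac{\pi l}{L-N+2}+O(q),\qquad 1\le l\le N.$$

Its energy is $(2-4N)\Delta-2\sum_lx_l+O(q)$.

The diagonal part of $H$ is $(2-4N)\Delta$ plus $4\Delta$ times the number of adjacent pairs of down spins. On configurations without such pairs, the hopping term is that of $N$ free fermions on $L-N+1$ sites. Its lowest eigenvalue is simple and equals $-2\sum_lx_l|_{q=0}$. So our Bethe vector is the ground state for small $q$, and this persists on an open set of $(\Delta,h^+,h^-)$.

**Continuation of $Q$.** The existence of a nonzero solution of (2) of degree at most $N$ is expressed by the vanishing of minors which are analytic in the parameters. It therefore holds for all $\Delta>1$ and all $h^\pm$.

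Given two such solutions, $\mathsf w(z)=Q(qz)\tilde Q(z/q)-Q(z/q)\tilde Q(qz)$ satisfies $A(z)\mathsf w(qz)=A(1/z)\mathsf w(z/q)$. Taking $z\to q$ shows that $\mathsf w$ vanishes to order at least $2L+1$ at $1$. Since $z^{2N}\mathsf w$ has degree at most $4N\le2L$, we get $\mathsf w=0$, and the two solutions are proportional. Thus $Q$, up to a scalar, is real and depends analytically on the parameters.

**A property along a path.** Increase $q$ from $0$ to its value with $h^\pm=\Delta$, then move the fields linearly to their values. We may decrease $r$ so that it lies below every $v^\pm>q$ met on this path.

On the unit circle write $\mathfrak a_0=e^{-iW_0}$ with $W_0(0)=0$, and $-\beta^\pm=e^{-iw^\pm}$. We choose $w^\pm$ continuous in $h^\pm$ and in $\kappa\in(0,\pi)$, with $w(0^+)=0$ for $h>h_c$. From $\cot\frac w2=\frac{v+1}{v-1}\cot\frac\kappa2$ we get

$$|w|<2\pi,\qquad w\le\pi\ \text{ if }h\ge h_c,\qquad w(0^+)=\pi\ \text{ if }h=h_c,\qquad w(0^+)=2\pi\ \text{ if }h<h_c.$$

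Put $W=W_0+w^++w^-$. For a fixed integer $J$, consider the following property.

- (a) For $2m+2\le j\le L-N+1-J$ there is a root with $0<\kappa_j<\pi$ and $W(\kappa_j)=2\pi j$. If $m=0$ and $h^\pm<h_c$, the root $j=2$ may instead lie in $[-1,\min v^\pm]$.
- (b) The other $J$ roots lie in the sector $r\le|z|\le1$, $|\arg z|\le\theta_*$, where $e^{i\theta_*}$ is the last root in (a).
- (c) $W_0'\ge0$.

It holds at the start of the path. We show that it persists for $L$ large.

**Estimates under (a)–(c).** The winding number of $\mathfrak a_0$ gives $W_0(\pi)=2\pi(L-N+1)$. By (a) and (c), the counting function of the roots on the circle is $W_0/2\pi+O(1)$. Their contribution to $P_k=\sum_j(z_j^k+z_j^{-k})$ is therefore

$$\frac1{2\pi i}\oint z^k\,d\log\mathfrak a_0+O(k)=2Lq^k-q^{2k}P_k+O(k).$$

The remaining roots contribute $O(q^{-k})$. Hence

$$P_k=\frac{2Lq^k}{1+q^{2k}}+O(k+q^{-k}),\tag{6}$$

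and for the roots on the circle alone the error is $O(k)$. Inserting (6) in

$$\frac{Q(q^2z)}{Q(q^2/z)}=z^{-2N}\exp\Big[-\sum_{k\ge1}\frac{q^{2k}P_k}k(z^k-z^{-k})\Big]$$

gives statement 1, uniformly along the path. For large $L$ it follows that

$$cL\le W_0'\le CL,\qquad|\mathfrak a_0(z)|\le e^{-cL(1-|z|)}\quad(r\le|z|\le1),$$

with $c,C$ independent of $J$.

The identity $1-vz=1-|z|^2+z(\bar z-v)$ gives $|\beta|\le1+2(1-|z|)/|z-v|$ and $w'\ge-2/|z-v|$. Consequently every zero of $1-\mathfrak a$ in $r\le|z|\le1$ at distance more than $C/L$ from $v^\pm$ is simple and lies on the circle.

**Persistence.** Inequality (c) is strict. Since $\theta_*\asymp J/L$, we can fix $J$ so large that the only zero of $\tau Q$ on the boundary of the sector (b), viewed in the $x$-plane, is the simple zero $2\cos\theta_*$. So no root leaves the sector and no zero of $\tau$ enters it. At the start it contains no zero of $\tau$.

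The roots in (a) have different labels. They are therefore simple, stay real in $x$, and keep their labels. By the bounds on $w^\pm$, a root can reach $\kappa=0$ only if $j=2$ and $h^\pm<h_c$. It may then pass to the negative axis, and if it returns it has $W=4\pi$ again.

By (4), the numerator of $H_j$ vanishes at this root. (The value $z_j=-q$ could occur only at the end of the path, where the vanishing holds by continuity.) At $z=\min v^\pm$ the second term of that numerator is zero and the first is not. So the root never reaches $\min v^\pm$.

The set on which (a)–(c) hold is thus open and closed along the path. The roots stay bounded, so the degree stays $N$.

**End of the path.** For fixed fields and large $L$ we have $W'>0$ on $(0,\pi)$, and $W=\pi\nu+2\pi\nu'+2\pi t+O(1/L)$ for bounded $t$. By (2), $\tau Q$ vanishes at $x=-2$ exactly when $\nu=2$. So the $l$-th zero has label $j=l+\nu'$, which gives statement 4. Rouché's theorem applied to (2) gives statement 3, and statement 2 then follows from (a) and (b). ∎

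### 2.4 The ground state in the massless regime

Let $q=e^{i\gamma}$ with $0<\gamma\le\pi/2$, and set $z=e^{2\lambda}$. Write $h^\pm=\sin\gamma\tan\delta^\pm$. The condition $|h^\pm|<1+\Delta$ becomes $|\delta^\pm|<(\pi-\gamma)/2$, and all estimates below are uniform on compact subsets of this range. With $a^\pm=\delta^\pm+(\pi+\gamma)/2$, we normalise

$$A(\lambda)=\sinh^{2L}(\lambda-\tfrac{i\gamma}2)\,\frac{\sinh(2\lambda-i\gamma)}{\sinh2\lambda}\,\sinh(\lambda+ia^+)\sinh(\lambda+ia^-).$$

Set $\vartheta_a(\lambda)=2\arctan(\cot a\tanh\lambda)$ and $K=\vartheta_\gamma'/2\pi$, so that

$$\hat K(\omega)=\frac{\sinh((\pi/2-\gamma)\omega)}{\sinh(\pi\omega/2)}\ge0 .$$

For positive roots $\lambda_j$, put $\lambda_0=0$, $\lambda_{-j}=-\lambda_j$ and $\mathsf n(\lambda)=\frac12\sum_{|j|\le N}\operatorname{sgn}(\lambda-\lambda_j)$. Then $\mathfrak a=e^{iZ}$, with

$$Z=2L\vartheta_{\gamma/2}+g-2\pi K*\mathsf n,\qquad g(\lambda)=\vartheta_\gamma(2\lambda)+\vartheta_\gamma(\lambda)-\vartheta_{a^+}(\lambda)-\vartheta_{a^-}(\lambda).$$

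One finds

$$Z(\infty)=2\pi N+\pi+2\mathfrak s,\qquad\mathfrak s=2m(\pi-\gamma)+\delta^++\delta^- .$$

We call $\delta^-$ *admissible* if $\mathfrak s\ge0$. This always holds when $m>0$. Define $U$ and $\Lambda$ by

$$U(\lambda)=4L\arctan e^{-\pi\lambda/\gamma},\qquad U(\Lambda)=\mathfrak s+\tfrac54 ,$$

so that $\Lambda=\frac\gamma\pi\log L+O(1)$.

**Proposition 2.** *For admissible $\delta^-$ and large $L$, the ground state is the Bethe vector of a regular solution of $Z(\lambda_j)=2\pi j$, $1\le j\le N$. Moreover*

$$Z'\asymp U\ \text{ on }[0,\Lambda],\qquad\Lambda-C\le\lambda_N\le\Lambda-c,\qquad2\pi\mathsf n=\pi L-U+O(1).$$

*If $\mathfrak s=0$, then $Z(\Lambda)\le2\pi(N+1)-c$.*

*Proof.* Let $s=Z-2\pi\mathsf n$. Inverting $1+K$ gives

$$Z=\pi L-U+g-R*g+R*s,\qquad\hat R=\frac1{2\cosh(\gamma\omega/2)}\cdot\frac{\sinh((\pi-2\gamma)\omega/2)}{\sinh((\pi-\gamma)\omega/2)}.\tag{7}$$

The first factor of $\hat R$ is the Fourier transform of $1/(2\gamma\cosh(\pi\lambda/\gamma))$. The second is that of a non-negative function of mass at most $1$. Hence $R\ge0$, $\|R\|_1\le\frac12$ and $\|R'\|_1\le1/\gamma$.

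Suppose that a solution satisfies

$$-\pi\le s\le\pi+2\mathfrak s\quad\text{on }(0,\infty).\tag{8}$$

Using $R'*s=R'*(s-\mathfrak s)$ and $s(\infty)=2\mathfrak s$, we obtain for $\lambda\ge0$, up to errors $O(e^{-c\lambda})$,

$$|Z'+U'|\le\frac{\pi+\mathfrak s}\gamma,\qquad-\frac\pi2-\mathfrak s\le Z-Z(\infty)+U\le\frac\pi2 .$$

Now $-U'=\frac{2\pi L}\gamma\sin\frac U{2L}$ and $\pi(\mathfrak s+\frac54)>\pi+\mathfrak s$. The errors are negligible where $U$ is large, and they tend to zero where $U$ is bounded. So for large $L$

$$Z'\asymp U\ \text{ on }[0,\Lambda],\qquad2\pi N+\tfrac14\le Z\le Z(\infty)+2\ \text{ on }[\Lambda,\infty).\tag{9}$$

In particular all roots lie below $\Lambda-c$. The inequalities (9) imply (8) for every nearby solution. Moreover the Jacobian matrix

$$Z'(\lambda_j)\delta_{jk}+2\pi[K(\lambda_j-\lambda_k)-K(\lambda_j+\lambda_k)]\tag{10}$$

is positive definite, because $\hat K\ge0$.

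At $\gamma=\pi/2$ and $\delta^\pm=0$ we have $Z=2(L+1)\vartheta_{\pi/4}$. The solution is the free fermion ground state and satisfies (8). Decrease $\gamma$ to its value, then scale $\delta^\pm$ linearly to theirs. Along this path $\mathfrak s\ge0$. By the implicit function theorem and compactness, the solution continues along the whole path and keeps (8). Its Bethe vector never vanishes, by section 2.2. Since the lowest eigenvalue is simple, it remains the ground state. The stated estimates follow from (7) and (9). ∎

By (7), $Z-\pi L+U$ is analytic and bounded in a fixed strip about $\mathbb R$. The same holds in the region $\Re\lambda\ge\frac12$, $|\Im\lambda|\le2\gamma/3$. Therefore, for a small fixed $\eta>0$,

$$|\mathfrak a(\lambda)|\le e^{-c\,U(|\Re\lambda|)\,\Im\lambda}\tag{11}$$

both for $|\Re\lambda|\le\Lambda$, $0\le\Im\lambda\le\eta$ and for $1\le\Re\lambda\le\Lambda-C$, $0\le\Im\lambda\le\gamma/2$.

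### 2.5 Varying the boundary field

For four values of $h^-$ define

$$X(h_1,h_2;h_3,h_4)=\frac{\langle h_1|h_4\rangle\langle h_2|h_3\rangle}{\langle h_1|h_3\rangle\langle h_2|h_4\rangle}.$$

Then $S=X(h_1^-,h_2^-;h_1^-,h_2^-)$, and $\log X$ is an additive function of the rectangle $[h_1,h_2]\times[h_3,h_4]$.

**Lemma 3.** *If $\Delta\ge0$, $h_1\le h_2$ and $h_3\le h_4$, then $X\le1$. Hence $X$ decreases when the rectangle grows.*

*Proof.* Call $F\ge0$ log-supermodular if $F(u\vee u')F(u\wedge u')\ge F(u)F(u')$. This class is closed under products and under summation over some of the variables [17]. It contains every log-concave function of the difference of two variables.

Let $n_1<\dots<n_N$ be the positions of the down spins. Up to a constant, the diagonal part of $H$ is

$$V=4\Delta\sum_i\mathbf 1_{n_{i+1}-n_i=1}+2(\Delta-h^-)\mathbf 1_{n_1=1}+2(\Delta-h^+)\mathbf 1_{n_N=L}.$$

On ordered configurations define $M_{h^-}(\mathbf n,\mathbf n')=e^{-\epsilon V(\mathbf n)}\prod_if(n_i-n_i')$, where $f(0)=1$, $f(\pm1)=2\epsilon$ and $f=0$ otherwise. Then $M_{h^-}=1-\epsilon H+O(\epsilon^2)$.

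For small $\epsilon$, both $f$ and $k\mapsto\mathbf 1_{k\ge1}e^{-4\epsilon\Delta\mathbf 1_{k=1}}$ are log-concave. So $M$ is log-supermodular in $(\mathbf n,\mathbf n',-h^-)$. It follows that $\langle M_h^k\mathbf 1,M_{h'}^k\mathbf 1\rangle$ is log-supermodular in $(h,h')$. Letting $k\to\infty$ and then $\epsilon\to0$ gives $X\le1$. ∎

## 3 Gaudin-type determinant representation for the overlap

From now on a subscript $i$ refers to the field $h_i^-$, and $v_i=v_i^-$.

### 3.1 Finite chain

Let $D_{ij}$ be the determinant of the map $P\mapsto\mathcal D_iP \bmod Q_j$ on polynomials of degree less than $N$. By (3) and (4), $\langle Q_i|Q_j\rangle$ equals $D_{ij}$ times a factor depending only on $i$ and a factor depending only on $j$. Hence

$$X(h_1,h_2;h_3,h_4)\,D_{13}D_{24}=D_{14}D_{23}\tag{12}$$

whenever the four ground states come from regular solutions.

By analytic continuation, (12) holds for $\Delta>1$ whenever $Q_3$ and $Q_4$ have degree $N$. For $\Delta<1$ it holds whenever $h_3$ and $h_4$ are admissible. No condition on $h_1,h_2$ is needed, because $\mathcal D_i$ involves only $A_i$ and $\tau_i$.

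Let $x_k$ and $y_k$ be the roots of $Q_1$ and $Q_2$, and set

$$\chi=\tau_2/\tau_1,\qquad\phi=Q_1/Q_2 .$$

Suppose that no $\tau_i$ has a root in common with a $Q_j$. Writing $P=Q_2f$ gives $D_{12}=\prod_k(-\tau_1(y_k))\det(1-\mathcal K_{12})$. Here $\mathcal K_{12}f$ is the sum of the polar parts in $x$, at the roots of $Q_2$, of

$$G_f=\frac{A_1(z)(Q_2f)(q^2z)+A_1(1/z)(Q_2f)(q^2/z)}{\tau_1Q_2}=\frac{\phi(z)}{1-\mathfrak a_1}\Big[\frac f\phi(q^2/z)-\mathfrak a_1\frac f\phi(q^2z)\Big].\tag{13}$$

We arrive at

$$S=\prod_{k=1}^N\frac{\chi(x_k)}{\chi(y_k)}\cdot\frac{\det(1-\mathcal K_{12})\det(1-\mathcal K_{21})}{\det(1-\mathcal K_{11})\det(1-\mathcal K_{22})}.\tag{14}$$

### 3.2 The limiting determinant for $\Delta>1$

Fix $r_0\in(q,1)$. Let $\mathcal H$ be the Hardy space of functions on $|z|<r_0$ vanishing at $0$. For a Laurent series $F=\sum F_kz^k$ on $|z|=r_0$, put $\mathcal PF=\sum_{k\ge1}(F_k-F_{-k})z^k$.

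**Lemma 4.** *Let $\log\phi=\sum_{k\ge1}\phi_kz^k$ be analytic on $|z|\le r_0$, and define on $\mathcal H$*

$$\mathcal O_\phi f=f-\mathcal P\big[\phi(z)\,(f/\phi)(q^2/z)\big].$$

*Then $\det\mathcal O_1=\prod_{k\ge1}(1+q^{2k})$ and*

$$\frac{\det\mathcal O_\phi\,\det\mathcal O_{1/\phi}}{(\det\mathcal O_1)^2}=\exp\Big[-\sum_{k\ge1}\frac{kq^{2k}}{1-q^{2k}}\,\phi_k^2\Big].$$

*Proof.* Let $\iota f=f(z)-f(q^2/z)$. Then $\mathcal O_\phi=\mathcal P\phi\,\iota\,\phi^{-1}$ and $\mathcal O_1z^k=(1+q^{2k})z^k$. Split $\log\phi=\psi+\tilde\psi$, where

$$\psi=-\sum_{k\ge1}\frac{q^{2k}\phi_k}{1-q^{2k}}(z^k+z^{-k}),\qquad\tilde\psi=\sum_{k\ge1}\frac{\phi_k}{1-q^{2k}}(z^k+q^{2k}z^{-k}).$$

The kernel of $\mathcal P$ consists of the functions even under $z\to1/z$, and multiplication by $\psi$ preserves it. The range of $\iota$ consists of the functions odd under $z\to q^2/z$, and multiplication by $\tilde\psi$ preserves it. So $\mathcal P\psi=B\mathcal P$ and $\tilde\psi\iota=\iota\tilde B$. The operators $B$ and $\tilde B$ differ by trace class terms from the Toeplitz operators with symbols $\psi$ and $\tilde\psi$. With $B'=\mathcal O_1^{-1}B\mathcal O_1$ we get

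$$\mathcal O_\phi=\mathcal O_1\,e^{B'}e^{\tilde B}e^{-\log\phi}.$$

We now use the generalised Pincus formula [18]. If $B_1+B_2+B_3$ and $[B_1,B_2]$ are trace class, then

$$\det(e^{B_1}e^{B_2}e^{B_3})=\exp\big(\operatorname{tr}(B_1+B_2+B_3)+\tfrac12\operatorname{tr}[B_1,B_2]\big).$$

The first trace is linear in $\log\phi$, so it cancels between $\phi$ and $1/\phi$. The second is unchanged by trace class perturbations. It equals

$$\sum_{k\ge1}k(\psi_{-k}\tilde\psi_k-\psi_k\tilde\psi_{-k})=-\sum_{k\ge1}\frac{kq^{2k}\phi_k^2}{1-q^{2k}} .\qquad∎$$

## 4 The thermodynamic limit in the massive regime

By spin reversal we assume $m>0$, or $m=0$ and $h^+\ge0$. Define the threshold

$$h_*=h_c\ \text{ if }m>0,\qquad h_*=\min(h^+,h_c)\ \text{ if }m=0.\tag{15}$$

With $\{u\}=\prod_{k,l\ge0}(1-uq^{4k+4l})$, put

$$\Phi(v_1,v_2)=\exp\Big[-\sum_{k\ge1}\frac{(v_1^k-v_2^k)^2}{k(1-q^{2k})(1+q^{2k})^2}\Big]=\frac{\{v_1^2\}\{v_2^2\}\{q^2v_1v_2\}^2}{\{q^2v_1^2\}\{q^2v_2^2\}\{v_1v_2\}^2}.\tag{16}$$

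This is the function found in [1].

### 4.1 Both fields on the same side of the threshold

We treat two cases together.

- **Lower case:** $h_1^-,h_2^-<h_*$.
- **Upper case:** $h_1^-,h_2^->h_*$, with equality allowed when $h_*=h_c$.

For $m=h^+=0$, spin reversal exchanges the two cases and maps $v$ to $q^2/v$. There we only need the upper case.

In either case the two states have the same number $n$ of holes. Put $\epsilon_L=e^{-cL}$ if $n=0$, and $\epsilon_L=1/L$ otherwise.

By Proposition 1 we can choose a circle $\Gamma$ with diameter $[-r_-,r_+]$, $q<r_\pm<1$, as follows. The region $\mathcal R$ between $\Gamma$ and $1/\Gamma$ contains all roots of $Q_1$ and $Q_2$, and no zeros of $\tau_1,\tau_2$ other than the holes. The points $v_1,v_2$ are inside $\Gamma$ in the lower case and outside it in the upper case. Near $\Gamma$ we have $\mathfrak a_i=O(e^{-cL})$.

**The function $\phi$.** Let $T_i$ be the monic polynomial in $x$ whose roots are the holes of state $i$. In $\mathcal R$ we can write

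$$\chi=\text{const}\cdot\frac{T_2}{T_1}\,e^{u(z)+u(1/z)},\tag{17}$$

with $u$ analytic inside $1/\Gamma$ and $u(0)=0$. By (2) we also have

$$\chi=\text{const}\cdot\frac{z-v_2}{z-v_1}\,\frac{\phi(z)}{\phi(q^2/z)}\,\frac{1-\mathfrak a_2}{1-\mathfrak a_1}.\tag{18}$$

The function $\log\phi=\sum_{k\ge1}\phi_kz^k$ is analytic inside $\Gamma$, and $T_2/T_1=1+O(\epsilon_L)$ near $\Gamma$. Compare the logarithms of (17) and (18), and separate the parts analytic inside and outside $\Gamma$. Up to $O(\epsilon_L)$, the lower case gives

$$u=\log\phi,\qquad\log\phi(z)+\log\phi(q^2z)=\log\frac{1-v_2z}{1-v_1z},$$

and the upper case gives

$$u(z)=-\log\phi(q^2z),\qquad\log\phi(z)+\log\phi(q^2z)=\log\frac{1-z/v_1}{1-z/v_2}.$$

On functions vanishing at $0$, the map $f\mapsto f(z)+f(q^2z)$ has the bounded inverse $f\mapsto\sum_{l\ge0}(-1)^lf(q^{2l}z)$. So $\log\phi$ and $u$ are within $O(\epsilon_L)$ of the functions with coefficients

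$$\text{lower: }\ u_k=\phi_k=\frac{v_1^k-v_2^k}{k(1+q^{2k})},\qquad\text{upper: }\ u_k=-q^{2k}\phi_k=\frac{(q^2/v_1)^k-(q^2/v_2)^k}{k(1+q^{2k})}.\tag{19}$$

**The product in (14).** By the argument principle, the exponential in (17) contributes

$$\exp\Big[-\frac1{2\pi i}\oint_\Gamma u(1/z)\,d\log\phi(z)\Big]=\exp\Big[-\sum_kku_k\phi_k\Big]+O(\epsilon_L).\tag{20}$$

The factor $T_2/T_1$ contributes the product of $\phi$ over the holes of state 2, divided by the same product over the holes of state 1.

Put $t_{i,l}=l-\nu_i/2$. Since $|\nu_1-\nu_2|\le1$, for $n\ge1$ the circle

$$|t|=n+\tfrac14-\tfrac12\min(\nu_1,\nu_2)\tag{21}$$

separates the holes of both states from the roots of both states. On it, $\mathfrak a_i=(-1)^{\nu_i}e^{-2\pi it}+O(1/L)$. Equations (17) and (18), with the product formulas for sine and cosine, give

$$\phi=\text{const}\cdot\prod_{k>n}\frac{1-t^2/t_{1,k}^2}{1-t^2/t_{2,k}^2}\,\big(1+O(1/L)\big)$$

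on this circle. By the maximum principle the same holds inside it. The holes thus contribute $\Omega+O(\epsilon_L)$, where

$$\Omega=\prod_{1\le l\le n<k}\frac{(t_{1,k}^2-t_{2,l}^2)(t_{2,k}^2-t_{1,l}^2)}{(t_{1,k}^2-t_{1,l}^2)(t_{2,k}^2-t_{2,l}^2)}.\tag{22}$$

We have $\Omega=1$ if $n=0$ or $\nu_1=\nu_2$.

**The determinants in (14).** Take $q<r_0<\min r_\pm$. Formula (13) extends $\mathcal K_{12}$ to $\mathcal H$. Its range stays in the original finite-dimensional space, so the determinant is unchanged.

The sum of all polar parts of $G_f$ in $\mathcal R$ is

$$\frac1{2\pi i}\oint_\Gamma\frac{G_f(w)\,dx(w)}{x(w)-x(z)}.$$

On Laurent series this Cauchy integral is $\mathcal P$. Dropping $\mathfrak a_1$ in (13) therefore turns it into $(1-\mathcal O_\phi)f$.

To obtain $\mathcal K_{12}f$ we must subtract the polar parts at the holes of state 1. These are given by an integral over (21), a curve of length $O(L^{-2})$ in the $x$-plane. On that curve

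$$G_f=\frac\chi{1-\mathfrak a_2}\Big[\frac{A_1}{A_2}(1/z)\,f(q^2/z)-\mathfrak a_2\frac{A_1}{A_2}(z)\,f(q^2z)\Big]=O(L)\sup_{|z|\le q}|f| .$$

Both errors are thus $O(\epsilon_L)\sup_{|z|\le q}|f|$, and hence $O(\epsilon_L)$ in trace norm. So $\det(1-\mathcal K_{12})=\det\mathcal O_\phi+O(\epsilon_L)$, and similarly for the other three determinants.

Combining this with Lemma 4, (20) and (22) gives

$$S=\Omega\,\exp\Big[-\sum_{k\ge1}k\Big(u_k\phi_k+\frac{q^{2k}\phi_k^2}{1-q^{2k}}\Big)\Big]+O(\epsilon_L).$$

By (19), this is

$$S=\begin{cases}\Phi(v_1,v_2)+O(\epsilon_L)&\text{in the lower case,}\\ \Omega\,\Phi(q^2/v_1,q^2/v_2)+O(\epsilon_L)&\text{in the upper case.}\end{cases}\tag{23}$$

### 4.2 Crossing the threshold $h_*=h_c$

Let $h_1^-<h_c\le h_2^-$. For $h_1^-<h<h_c$, Lemma 3 and (23) give $\limsup S\le\Phi(v_1,v(h))$. As $h\to h_c$ we have $v(h)\to-1$, and the factor $\{v(h)^2\}$ in (16) tends to zero. Hence $S\to0$.

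### 4.3 The threshold $h_*=h^+<h_c$

Here $m=0$. We first take $|h_i^--h^+|\le\epsilon$, with $\epsilon$ small and fixed, and let $L$ be large.

By Proposition 1, $Q_i=(x-\xi_i)Q_i^\circ$, where the roots of $Q_i^\circ$ lie on the unit circle. The remaining root is $\xi_i=x(\zeta_i)$, with $\zeta_i<\min(v^+,v_i)\le-q$. Take for $\Gamma$ a circle $|z|=r$, with $r_0<r$ both so close to $1$ that $v^+,v_1,v_2$ lie in $|z|<r_0$.

In (18) we can replace $\phi$ by $\phi^\circ=Q_1^\circ/Q_2^\circ$ at the cost of a factor $1+O(\epsilon)$ near $\Gamma$. The argument leading to (19) then gives $\log\phi^\circ=O(\epsilon)$ and $u=O(\epsilon)$.

To compute $D_{ij}$, apply $\mathcal D_i$ to $Q_i^\circ$ and to the polynomials $(x-\xi_i)Q_j^\circ f$ of degree less than $N$, and evaluate at the roots of $Q_j$. This choice of bases introduces the factor $Q_i^\circ(\xi_i)$ and a factor depending only on $j$. Both cancel in (12).

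**Rows at the roots of $Q_j^\circ$.** Divide the row of the root $y$ by $-\tau_i(y)(y-\xi_i)$. As in (20), these factors contribute $1+O(\epsilon)$ to $S$. As in section 4.1, the block acting on $f$ becomes $\mathcal O_1+O(\epsilon)$ in trace norm. The column of $Q_i^\circ$ is the Cauchy integral of a function bounded on $\Gamma$, so it is bounded in $\mathcal H$.

**The row at $\xi_j$.** Divide it by the value at $z=\zeta_j$ of

$$\frac{(x^2-4\Delta^2)\,z^{-L-1}(1-qz)^{2L}}{z-z^{-1}}\,Q_i^\circ(q^2/z).$$

These factors also contribute $1+O(\epsilon)$. By (4), the corner entry becomes a fixed constant times $(1+O(\epsilon))B_i(\zeta_j)/(\zeta_j-\zeta_i)$, where

$$B_i(z)=(z-v^+)(z-v_i)-e_i(z),\qquad B_i(\zeta_i)=0,$$

$$e_i=\Big(\frac{z-q}{1-qz}\Big)^{2L}(1-v^+z)(1-v_iz)\frac{Q_i^\circ(q^2z)}{Q_i^\circ(q^2/z)} .$$

By the remark following (6), $e_i=\mathfrak e^Le^{O(1)}$ near $v^+$. So $e_i$ is exponentially small there and $e_i'/e_i=O(L)$.

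For the other entries of this row, write the polynomial as $Q_i\tilde f$ with $\tilde f=fQ_j^\circ/Q_i^\circ$. Then

$$\mathcal D_i(Q_i\tilde f)=A_i(1/z)Q_i(q^2/z)[\tilde f(q^2/z)-\tilde f(z)]+A_i(z)Q_i(q^2z)[\tilde f(q^2z)-\tilde f(z)].$$

Both the first bracket and $A_i(z)$ vanish at $z=-q$, which compensates the division by $x^2-4\Delta^2$. Taking the Schur complement, we obtain

$$S=(1+O(\epsilon))\frac{\Sigma_{12}\Sigma_{21}}{\Sigma_{11}\Sigma_{22}},\qquad\Sigma_{ij}=\frac{B_i(\zeta_j)}{\zeta_j-\zeta_i}+O\big(|\zeta_j-v^+||\zeta_j-v_i|+|e_i(\zeta_j)|\big).$$

For $i=j$ the quotient means $B_i'(\zeta_i)$.

Put $d_i=v_i-v^+$ and $b_i=\zeta_i-v^+$. If $d_i\ne0$, then $b_i=\min(0,d_i)+O(e_i(\zeta_i))$ and $\Sigma_{ii}\to-|d_i|$. If $d_1=0$, then $b_1^2=e_1(\zeta_1)$ and $\Sigma_{11}\sim2b_1$. There are three situations.

- If $d_1>0>d_2$, then $\Sigma_{21}$ is exponentially small and $\Sigma_{12}$ is bounded. So $S=O(e^{-cL})$.
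- If $d_1=0<d_2$, then $b_2=O(b_1^2)$, $\Sigma_{12}\sim b_1$ and $\Sigma_{21}\to-d_2$. So $S=\frac12+O(\epsilon)$.
- If $d_1=0>d_2$, then $\Sigma_{12}=d_2(1+O(\epsilon))$ and $\Sigma_{21}=b_1(1+O(\epsilon))$. So $S=\frac12+O(\epsilon)$.

By Lemma 3, the first estimate extends to all $h_1^-<h^+<h_2^-$. The three estimates together show that, for large $L$,

$$\Big\|\,|h^+\rangle-\frac{|h^+-\epsilon\rangle+|h^++\epsilon\rangle}{\sqrt2}\Big\|^2=O(\epsilon).$$

Take the scalar product with $|h\rangle$ for a fixed $h\ne h^+$, use (23), and let $\epsilon\to0$ after $L\to\infty$. We conclude that when one of the two fields equals $h^+$, the limit of $S$ is half the value given by (23).

## 5 The thermodynamic limit in the massless regime

We write $\delta$ for $\delta^-$ and label objects by it. Fix a compact interval $\mathcal I\subset(-\frac{\pi-\gamma}2,\frac{\pi-\gamma}2)$ and an admissible $\delta_0\in\mathcal I$, with roots $\mu_k$. Put

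$$\rho_\delta=\tau_\delta/\tau_{\delta_0},\qquad\varepsilon(\lambda)=e^{-\lambda/2}+e^{-(\Lambda-\lambda)/2}.$$

### 5.1 The ratio of eigenvalues

**Lemma 5.** *The eigenvalue $\tau_\delta$ is analytic in $\delta$ on a connected complex neighbourhood $\mathcal U$ of $\mathcal I$ which does not depend on $L$. For $\delta\in\mathcal U$,*

$$|\rho_\delta|\le C\ \text{ on }[0,\mu_N],\qquad|\log\rho_\delta|\le C\varepsilon\ \text{ on }[0,\Lambda-C].$$

*For real $\delta$ we also have $|\partial_\lambda\log\rho_\delta|\le C\varepsilon$ on $[0,\Lambda-C]$.*

*Proof.* We work on a slightly larger interval than $\mathcal I$.

**Analyticity.** Start from an admissible value with roots $\lambda_k$, and write the perturbed roots as $\lambda_k+u_k/Z'(\lambda_k)$. The measure with mass $1/Z'(\lambda_k)$ at $\lambda_k$ is bounded on unit intervals, and $|Z'|\le CU$ near $[0,\Lambda]$. So the Bethe equations define an analytic map on a fixed ball of $\ell^\infty\times\mathbb C$, bounded uniformly in $L$.

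By (10), its differential in $u$ is $1+\mathbb K$, where $\mathbb K\ge0$ on the $L^2$ space of that measure. The kernel of $\mathbb K$ decays exponentially. Conjugation by $e^{-\epsilon|\lambda-\lambda_j|}$ therefore changes it by $O(\epsilon)$ in norm. For small $\epsilon$, the equation $(1+\mathbb K)u=f$ gives

$$\|e^{-\epsilon|\cdot-\lambda_j|}u\|_2\le C\|f\|_\infty,\qquad\text{hence}\qquad|u_j|\le|f_j|+|(\mathbb Ku)_j|\le C\|f\|_\infty .$$

The implicit function theorem now makes the roots, and thus $\tau$, analytic in a disc of fixed radius. On this disc $u$ is Lipschitz in $\delta$, uniformly in $L$.

**Upper bound.** Let $\delta$ be admissible. Put $\phi=Q_\delta/Q_{\delta_0}$ and $\mathsf b=A_\delta/A_{\delta_0}$. Then

$$\rho_\delta=\frac{\mathsf b(-\lambda)\phi(\lambda-i\gamma)-\mathfrak a_{\delta_0}\mathsf b(\lambda)\phi(\lambda+i\gamma)}{(1-\mathfrak a_{\delta_0})\,\phi(\lambda)}=\mathsf b(-\lambda)\frac{\phi(\lambda-i\gamma)}{\phi(\lambda)}\frac{1-\mathfrak a_\delta}{1-\mathfrak a_{\delta_0}},\tag{24}$$

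$$\log\frac{\phi(\lambda\pm i\gamma)}{\phi(\lambda)}=\int(\mathsf n_\delta-\mathsf n_{\delta_0})(\mu)\,[\coth(\lambda\pm i\gamma-\mu)-\coth(\lambda-\mu)]\,d\mu .\tag{25}$$

Choose $\ell\in(\mu_N,\Lambda]$ with $Z_{\delta_0}(\ell)\le2\pi(N+1)-c$, at distance at least $c$ from the roots of both states. By (2) and (11), $\tau_{\delta_0}$ has no zero in the rectangle $|\Re\lambda|\le\ell$, $|\Im\lambda|\le\eta$.

On the upper half of its boundary, $|\mathfrak a_{\delta_0}|\le1$ and $|1-\mathfrak a_{\delta_0}|\ge c$. There (25) is bounded, because $\mathsf n_\delta-\mathsf n_{\delta_0}$ is bounded and is constant near $\pm\ell$. Since $\rho_\delta$ is even, the maximum principle gives $|\rho_\delta|\le C$ in the rectangle. A small complex change of $\delta$ moves the roots by $O(1/Z'(\lambda_k))$ and changes (25) by $O(1)$, so the bound persists.

**Smallness for real $\delta$.** Repeat the argument with $\ell=\Lambda-O(1)$ below the last root of both states. The two states can then be exchanged, so $|\rho_\delta|\asymp1$ in this smaller rectangle. By (11), (24) and (25), the same holds for $1\le\Re\lambda\le\ell$, $|\Im\lambda|\le\gamma/2$.

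On $\Im\lambda=\gamma/2$ we have $|\phi(\lambda-i\gamma)|=|\phi(\lambda)|$. So (24) gives $\log|\rho_\delta|=O(\varepsilon(\Re\lambda))$ on this line, and on its complex conjugate. The same bound holds on the two vertical sides, where $\varepsilon\ge c$. Comparison with the harmonic function $\varepsilon(\Re\lambda)\cos(\Im\lambda/2)$ extends it to the interior.

On the real axis $\rho_\delta>0$, by continuity in $\delta$. The bound on the derivative is the gradient estimate for harmonic functions.

**Non-admissible $\delta$.** This occurs only for $m=0$ and $\delta<\delta_e:=-\delta^+$. Spin reversal leaves $\tau$ unchanged and makes both $\delta$ and $\delta_e$ admissible. Write $\rho_\delta=(\tau_\delta/\tau_{\delta_e})(\tau_{\delta_e}/\tau_{\delta_0})$ and apply the above to each factor. The state $\delta_e$ has $\mathfrak s=0$ and hence the largest $\Lambda$. The last statement of Proposition 2 therefore allows $\ell>\mu_N$ for the first factor as well.

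**Complex $\delta$.** The function $\rho_\delta$ is bounded and analytic in $\delta$. So on $[0,\Lambda-C]$, $\log\rho_\delta$ is bounded for $\delta$ in a fixed neighbourhood of the interval. The harmonic comparison above works equally with $e^{-\lambda}+e^{-(\Lambda-\lambda)}$ in place of $\varepsilon$. Thus $\log\rho_\delta=O(\varepsilon^2)$ for real $\delta$. The two-constants theorem gives $O(\varepsilon)$ on a smaller neighbourhood. ∎

### 5.2 Asymptotics of the determinant

Let $D(\delta,\delta_0)$ be the determinant of section 3.1. Put $\alpha=\delta-\delta_0$ and $w_k=2\pi/Z_{\delta_0}'(\mu_k)$, and let $a,a_0$ be the two values of $a^-$.

Use the basis $Q_{\delta_0}^{(l)}$. At a root $\mu_k$, equation (2) gives $\tau\,\partial_xQ=A\,Q(\mu_k+i\gamma)\,\partial_x\mathfrak a$. We find

$$D(\delta,\delta_0)=\prod_k(-\tau_{\delta_0}(\mu_k))\cdot\det\big[\rho_\delta(\mu_k)\delta_{kl}+w_k\mathcal K(\mu_k,\mu_l)\big],\tag{26}$$

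$$\mathcal K(\mu,\nu)=\frac2\pi\,\frac{\sinh^22\mu}{\cosh2\mu-\cos2a_0}\cdot\frac{\sin(2\gamma-\alpha)\cosh2\mu+\sin\alpha\cosh2\nu-\sin2\gamma\cos(a+a_0)}{[\cosh2(\mu-\nu)-\cos2\gamma][\cosh2(\mu+\nu)-\cos2\gamma]} .$$

For $\mu,\nu\ge0$ we have, together with all derivatives,

$$e^{\nu-\mu}\mathcal K(\mu,\nu)=k_\alpha(\mu-\nu)+O(e^{-\mu-\nu}),\qquad k_\alpha(u)=\frac{\sin(2\gamma-\alpha)e^u+\sin\alpha\,e^{-u}}{\pi(\cosh2u-\cos2\gamma)}.\tag{27}$$

With $\alpha'=\gamma-\alpha$, the Fourier transform is given by

$$1+\hat k_\alpha=1+\frac{\cosh((\frac\pi2-\gamma)\omega+i\alpha')}{\cosh(\pi\omega/2)}=\frac{2\cosh\frac{(\pi-\gamma)\omega+i\alpha'}2\,\cosh\frac{\gamma\omega-i\alpha'}2}{\cosh(\pi\omega/2)} .$$

For real $\delta$ we have $|\alpha'|<\pi$. So $\Re(1+\hat k_\alpha)\ge c$ on $\mathcal U$, after shrinking $\mathcal U$ if necessary. Set

$$I(\alpha)=\frac1{2\pi}\int\log(1+\hat k_\alpha)\,d\omega .$$

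Differentiating the factorised form twice gives

$$I''=-\frac1{2\pi}\Big(\frac1{\pi-\gamma}+\frac1\gamma\Big)=-\frac1{2\gamma(\pi-\gamma)}.\tag{28}$$

Fix $J$ such that $\mu_{N-J}\le\Lambda-C$, with $C$ as in Lemma 5. Define $F_{\delta_0}$ by

$$\det\big[\rho_\delta(\mu_k)\delta_{kl}+w_k\mathcal K(\mu_k,\mu_l)\big]=F_{\delta_0}(\delta)\,L^{\gamma I(\alpha)/\pi}\prod_{k\le N-J}\rho_\delta(\mu_k).\tag{29}$$

**Lemma 6.** *The function $F_{\delta_0}$ is analytic on $\mathcal U$, with $|F_{\delta_0}|\le C$ and $F_{\delta_0}(\delta_0)\ge c$.*

*Proof.* Let $\mathcal W$ be the operator with kernel $k_\alpha(\mu-\nu)$ on $L^2(0,\mu_N)$. Then $\|(1+\mathcal W)^{-1}\|\le C$, because $\Re(1+\hat k_\alpha)\ge c$. For such exponentially decaying kernels, the Kac–Akhiezer formula [19] gives

$$\log\det(1+\mathcal W)=\mu_NI(\alpha)+O(1)=\tfrac\gamma\pi I(\alpha)\log L+O(1),$$

uniformly in $\alpha$.

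Divide the rows $k\le N-J$ in (29) by $\rho_\delta(\mu_k)$, and conjugate by the diagonal matrix with entries $e^{\mu_k}\sqrt{w_k}$. Embed $\mathbb C^N$ in $L^2(0,\mu_N)$ through the normalised indicator functions of the intervals $(\mu_{k-1},\mu_k]$. The matrix becomes an operator $1+\mathcal X$. We claim that

$$\|\mathcal X-\mathcal W\|_1\le C.\tag{30}$$

The last $J$ diagonal terms $\rho_\delta(\mu_k)-1$ contribute $O(1)$ by Lemma 5. For the rest, use a smooth partition of unity and Fourier series to write the kernel (27) as

$$\sum c_{pp'jj'}\,f_{pj}(\mu)f_{p'j'}(\nu),\qquad|c_{pp'jj'}|\le\frac{Ce^{-|p-p'|}}{(1+|j|)^3(1+|j'|)^3}.$$

Here $f_{pj}$ is supported in $[p-1,p+1]$, is bounded by $1$, and has derivative $O(1+|j|)$.

Since $|Z''|\le CZ'$ on $[0,\Lambda]$, we have $\mu_k-\mu_{k-1}=w_k(1+O(w_k))$ and $w_k\le C\varepsilon(\mu_k)$. So discretising $f_{pj}$ and dividing it by $\rho_\delta$ changes it by $O((1+|j|)\varepsilon(p))$ in $L^2$. The total change in trace norm is at most $C\sum_{p\le\Lambda+1}\varepsilon(p)\le C$. The same expansion shows that the remainder in (27) has bounded trace norm. This proves (30).

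The upper bound now follows from

$$|\det(1+\mathcal X)|\le|\det(1+\mathcal W)|\,\exp\big(\|(1+\mathcal W)^{-1}\|\,\|\mathcal X-\mathcal W\|_1\big).$$

At $\delta=\delta_0$, conjugate by $\sinh2\mu$ instead of $e^\mu$. The kernel becomes $K(\mu-\nu)-K(\mu+\nu)$, so $\mathcal X\ge0$. Replacing $k_0(u)=e^uK(u)$ by $K$ does not change $\det(1+\mathcal W)$, and (30) holds as before. The last inequality, with $\mathcal X$ and $\mathcal W$ exchanged, gives the lower bound. ∎

### 5.3 The exponent

Let $\delta_1\le\delta_2$ lie in the interior of $\mathcal I$, and let $\delta_3\le\delta_4$ be admissible points of $\mathcal I$. Insert (26) and (29) in (12).

The products of eigenvalues combine into $\prod_{k\le N-J}f(\mu_k^{(4)})/f(\mu_k^{(3)})$, where $f=\tau_{\delta_1}/\tau_{\delta_2}$. By Lemma 5, the logarithm of this product has modulus at most

$$\sup|\mathsf n_{\delta_3}-\mathsf n_{\delta_4}|\int_0^{\Lambda-C}|(\log f)'|\le C .$$

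Using (28), we obtain

$$X\asymp L^{-\frac{(\delta_2-\delta_1)(\delta_4-\delta_3)}{2\pi(\pi-\gamma)}}\left|\frac{F_{\delta_4}(\delta_1)F_{\delta_3}(\delta_2)}{F_{\delta_3}(\delta_1)F_{\delta_4}(\delta_2)}\right|\tag{31}$$

whenever the denominator is nonzero.

By Lemma 6 and Montel's theorem, every sequence of lengths has a subsequence along which $F_{\delta_3}$ and $F_{\delta_4}$ converge. The limits are analytic and not identically zero. If $\delta_1$ and $\delta_2$ avoid their isolated zeros, then along this subsequence

$$\frac{\log X}{\log L}\to-\frac{(\delta_2-\delta_1)(\delta_4-\delta_3)}{2\pi(\pi-\gamma)}.\tag{32}$$

By Lemma 3, $X$ is monotone in $\delta_1$ and in $\delta_2$. So (32) also holds at the zeros. Since the sequence was arbitrary, it holds as $L\to\infty$.

If $m=0$ and $[\delta_3,\delta_4]$ contains non-admissible points, cut the interval at $-\delta^+$. Spin reversal makes the lower part admissible. Since $\log X$ is additive, (32) holds in general.

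Finally, suppose that $\delta_1$ and $\delta_2$ are both admissible, and take $(\delta_3,\delta_4)=(\delta_1,\delta_2)$ in (31). By Lemma 6 the last factor is bounded above. By Cauchy's estimate it is also bounded below when $|\delta_1-\delta_2|$ is small.

## 6 Summary of the results

### 6.1 The massive regime

By spin reversal it suffices to take $m>0$, or $m=0$ with $h^+\ge0$. Recall $v_i$ from (1), the number of holes $n$ from (5), the threshold $h_*$ from (15), and $\Phi$ from (16). Write

$$\Phi_-=\Phi(v_1,v_2),\qquad\Phi_+=\Phi(q^2/v_1,q^2/v_2).$$

Section 4 proves the following.

**Theorem 1.** *Let $\Delta>1$ and $h_1^-<h_2^-$. Then $S$ converges as $L\to\infty$, to the limit given in the table.*

| Position of the fields | $h_*=h_c$ | $h_*=h^+<h_c$ |
|---|---|---|
| $h_2^-<h_*$ | $\Phi_-$ | $\Phi_-$ |
| $h_2^-=h_*$ | $0$ | $\frac12\Phi_-$ |
| $h_1^-<h_*<h_2^-$ | $0$ | $0$ |
| $h_1^-=h_*$ | $\Omega\,\Phi_+$ | $\frac12\Phi_+$ |
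| $h_*<h_1^-$ | $\Phi_+$ | $\Phi_+$ |

*Here $\Omega$ is the product (22), with*

$$t_{2,l}=l-\tfrac12\mathbf 1_{h^+=h_c},\qquad t_{1,l}=t_{2,l}-\tfrac12,\qquad n=2m+\mathbf 1_{h^+\ge h_c}.$$

*In the first and last rows the error is $O(e^{-cL})$ if there are no holes, and $O(1/L)$ otherwise. For the entry $\Omega\,\Phi_+$ it is $O(1/L)$.*

The formulas of [1] are the cases without holes in which neither field equals $h_*$.

The factor $\Omega$ does not depend on $\Delta$. For one hole it equals $64/(9\pi^2)$ if $h^+\ne h_c$, and $8/\pi^2$ if $h^+=h_c$. These are the squared overlaps between the lowest modes of a particle on an interval, before and after one end is changed from Neumann to Dirichlet. The other end is Dirichlet in the first case and Neumann in the second.

### 6.2 The massless regime

Section 5 proves the following.

**Theorem 2.** *Let $\Delta=\cos\gamma\in[0,1)$, let $m$ be fixed, and let $|h^+|,|h_1^-|,|h_2^-|<1+\Delta$. Then*

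$$\lim_{L\to\infty}\frac{\log S}{\log L}=-\theta,\qquad\theta=\frac1{2\pi(\pi-\gamma)}\Big(\arctan\frac{h_1^-}{\sin\gamma}-\arctan\frac{h_2^-}{\sin\gamma}\Big)^2 .$$

*If $m\ne0$ or $(h^++h_1^-)(h^++h_2^-)\ge0$, then $S\le CL^{-\theta}$. If in addition $h_2^-$ is close enough to $h_1^-$, independently of $L$, then $S\ge cL^{-\theta}$.*

The exponent depends neither on $h^+$ nor on $m$. At $\Delta=0$ it is Anderson's exponent $(\delta_1-\delta_2)^2/\pi^2$.

## 7 Conclusion

For $\Delta>1$ we have determined the limit of the ground state overlap for all longitudinal boundary fields and every fixed magnetisation. The function found in [1] also governs the gapless configurations. At a transition point the limit either vanishes or acquires a universal factor. For $0\le\Delta<1$ and fields of modulus less than $1+\Delta$, the same determinant representation gives the exact orthogonality exponent.

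The massless problem is not completely solved. We have not computed the amplitude of the power law. We have not treated fields with $|h|\ge1+\Delta$, where boundary roots appear and the symbol $1+\hat k_\alpha$ may vanish. The proofs also do not cover $\Delta<0$, where the positivity used in Proposition 2 and Lemma 3 is lost, nor $\Delta=1$, where the kernels decay only algebraically. Overlaps with excited states, which the quench dynamics requires, are not considered here.
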